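\documentclass[leqno]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{introthm}{Theorem}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\gh}{\mathrm{gh}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}
\newcommand{\Ext}{{\textstyle\bigwedge}^{*}}
\newcommand{\xr}[1]{\xrightarrow{#1}}

\begin{document}

\title[Projectivity of de Rham-Witt cohomology]{Big de Rham-Witt cohomology:
a short proof of projectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be smooth and proper over a ring $R$, with flat de Rham cohomology.
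For $R$ smooth over $\Z$, Chatzistamatiou proved that the big de Rham-Witt
cohomology of $X$ is finitely generated and projective over $\W_S(R)$, and
compatible with change of the finite truncation set $S$. We prove this by
counting ranks, using a direct computation of the de Rham-Witt complex of a
torus. The proof needs neither crystalline cohomology nor the structure theory
of Langer and Zink, and it works for every flat and finitely generated
$\Z$-algebra $R$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a scheme over a ring $R$. If $R$ is a perfect field of
characteristic $p$, or more generally a $\Z_{(p)}$-algebra, then $X$ has a
$p$-typical de Rham-Witt complex, due to Illusie \cite{I} and to Langer and
Zink \cite{LZ} respectively. The big de Rham-Witt complex of Hesselholt and
Madsen \cite{HM,H} treats all primes at once. Its relative version
$\W_S\Omega^*_{X/R}$ depends on a finite truncation set $S$, and for $S=\{1\}$
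it is the de Rham complex.

The hypercohomology
$$
H^i_{dRW}(X/\W_S(R))=H^i(\W_S(X),\W_S\Omega^*_{X/R})
$$
was studied by Chatzistamatiou \cite{C}. The aim of this note is a simpler
proof of his main theorem, in the following form.

\begin{introthm}[cf.~Theorem~\ref{thm-main}]\label{introthm}
Let $R$ be a flat and finitely generated $\Z$-algebra, for example a smooth
one. Let $X$ be smooth and proper over $R$, with $H^*_{dR}(X/R)$ flat over
$R$. For all finite truncation sets $T\subset S$, the $\W_S(R)$-module
$H^*_{dRW}(X/\W_S(R))$ is finitely generated and projective, and restriction
induces an isomorphism
$$
H^*_{dRW}(X/\W_S(R))\otimes_{\W_S(R)}\W_T(R)\xr{\cong}H^*_{dRW}(X/\W_T(R)).
$$
\end{introthm}

For smooth $R$ this is \cite[Theorem~1]{C}. It is reported there that Borger
and Kisin had obtained the case $R=\Z[N^{-1}]$ along similar lines; we know of
no other proof. The argument of \cite{C} splits the big complex into
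$p$-typical ones and identifies these with the complexes of Langer and Zink.
Their theory of basic Witt differentials yields base change to the artinian
quotients of $R$. Over these quotients one compares with crystalline
cohomology, and then, by means of a Frobenius lift, with de Rham cohomology.
A passage to the limit and faithfully flat descent finish the proof. Simpler
descriptions of the complex itself have since been given by Cuntz and Deninger
\cite{CD} and by L\"unnemann \cite{L}; both rest on the computations of
\cite{LZ}.

Our proof compares de Rham-Witt and de Rham cohomology through the ghost maps
alone. Every residue field of $\W_S(R)$ at a maximal ideal is of the form
$\W_S(R)\xr{\gh_m}R\to k$ with $m$ invertible in $k$. We will show that
$\gh_m$ induces a quasi-isomorphism
$$
R\Gamma(\W_S\Omega^*_{X/R})\Lotimes_{\W_S(R)}k\longrightarrow
R\Gamma(\Omega^*_{X/R})\Lotimes_R k.
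$$
After tensoring with $\Q$, the ghost maps identify the de Rham-Witt complex
with a product of de Rham complexes. So $R\Gamma(\W_S\Omega^*_{X/R})$ has the
same Betti numbers at the closed points as in characteristic zero. This forces
the differentials of its minimal free resolutions to vanish, and
Theorem~\ref{introthm} follows.

The quasi-isomorphism is read off from a formula for the torus with character
lattice $M$ (Proposition~\ref{proposition-torus}):
$$
\W_S\Omega^*_{R[M]/R}\cong\bigoplus_{w\in M\otimes\Q}
V_{n(w)}\W_{S/n(w)}(R)\otimes_{\Z}\bigl(\Ext(M+\Z w),\,w\wedge\bigr),
$$
where $n(w)$ is the denominator of $w$. We derive it from the defining
relations. The computation is short because, for each $w$ separately, we may
choose a basis of $M$ in which $w$ has at most one non-zero coordinate. Apart
from the construction of the complex, the only results on Witt vectors and
de Rham-Witt complexes that we quote are \'etale base change
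(Theorem~\ref{thm-etale}) and the properness of $\W_S(X)$
(Theorem~\ref{thm-proper}).

Several ingredients have a history. The grading by fractional weights goes
back to Deligne's integral forms \cite[I.2]{I}. For $p$-typical counterparts
of our formula see \cite[\S2]{LZ}, where ghost components are already used to
prove independence, and \cite[\S10]{BMS}, \cite[\S2]{HS}. Taking derived
reductions at maximal ideals is the idea of \cite[\S2]{C}, and our finiteness
argument is the one in \cite[\S1]{C}. The use of Frobenius to pass to \'etale
algebras is adapted from \cite[\S3]{LZ} and \cite[\S2]{C}. The rank count is a
variant of Grauert's criterion, cf.~\cite[\S5]{M}.

\tableofcontents

\section{Relative de Rham-Witt complexes}

Throughout, $R$ is a flat $\Z$-algebra and $S$ is a finite truncation set,
that is, a finite set of positive integers closed under taking divisors.
We write $S/n=\{e\mid ne\in S\}$. Unadorned tensor products are over $\Z$.

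\subsection{Witt vectors}

\subsubsection{}
We use the operators $F_n$, $V_n$ and $[-]$ on Witt vectors as in
\cite[\S1]{H}. For a ring $B$, the ghost components
$\gh_m(b)=\sum_{e\mid m}e\,b_e^{m/e}$ define a ring homomorphism
$\W_S(B)\to\prod_{m\in S}B$. It becomes bijective after tensoring with $\Q$,
and it is injective if $B$ is $\Z$-torsion-free. We have
\begin{equation}\label{eq-ghost-V}
\gh_m([b])=b^m,\qquad
\gh_m\circ V_n=\begin{cases}n\cdot\gh_{m/n}&\text{if $n\mid m$,}\\
0&\text{otherwise.}\end{cases}
\end{equation}
The map $V_n$ is injective. Its image is an ideal, which for the ring $R$ we
denote by
$$
I_n:=V_n\W_{S/n}(R)\subset\W_S(R).
$$
It is zero if $n\notin S$.

\begin{lemma}\label{lemma-points}
Suppose that $R$ is finitely generated over $\Z$. Let $k$ be the residue field
of a maximal ideal of $R$, and let $m\in S$ be prime to
$p=\mathrm{char}(k)>0$. Then $\W_S(R)\xr{\gh_m}R\to k$ is surjective. Every
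maximal ideal of $\W_S(R)$ is the kernel of such a map.
\end{lemma}

\begin{proof}
Surjectivity follows from $\gh_m(V_m[a])=ma$. The ring extension
$\W_S(R)\subset\prod_{m\in S}R$ is integral, because the element with entry
$a$ at $m$ and zeros elsewhere is a root of $t(t^m-[a])$. By lying over, each
maximal ideal of $\W_S(R)$ is the kernel of $\W_S(R)\xr{\gh_m}R\to k$ for some
$k$ as above and some $m\in S$. If $p\mid m$ then
$\gh_m\equiv\gh_{m/p}^{\,p}$ modulo $p$, and we may replace $m$ by $m/p$.
\end{proof}

\subsection{Relations and ghost maps}

\subsubsection{}
Let $B$ be an $R$-algebra. By definition, $\W_S\Omega^*_{B/R}$ is the quotient
of Hesselholt's $\W_S\Omega^*_B$ by the ideal generated by the image of
$\W_S\Omega^1_R$, with the induced restriction maps and operators $d,F_n,V_n$.
The correction term $d\log[-1]$ in the formulas of \cite{H} comes from $R$,
hence vanishes in the quotient. The construction
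\cite[Theorem~B and \S4]{H} therefore gives the following.

There is a surjection of differential graded $\W_S(R)$-algebras
\begin{equation}\label{eq-surjection}
\Omega^*_{\W_S(B)/\W_S(R)}\longrightarrow\W_S\Omega^*_{B/R},
\end{equation}
which is bijective in degree $0$, and in all degrees if $S=\{1\}$. The ring
homomorphisms $F_n:\W_S\Omega^*_{B/R}\to\W_{S/n}\Omega^*_{B/R}$, and the
additive maps $V_n$ in the other direction, extend the operators on Witt
vectors, commute with restriction, and satisfy
\begin{equation}\label{eq-relations}
\begin{gathered}
V_n(\omega)\cdot\omega'=V_n(\omega\cdot F_n\omega'),\qquad
F_nd[b]=[b]^{n-1}d[b],\\
F_ndV_n=d,\qquad dF_n=nF_nd,\qquad V_nd=ndV_n.
\end{gathered}
\end{equation}

\subsubsection{}
For $m\in S$, apply $m^qF_m$ in degree $q$ and then restrict to $\{1\}$.
Since $dF_m=mF_md$, this extends $\gh_m$ to a morphism of differential graded
rings
$$
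\gh_m:\W_S\Omega^*_{B/R}\longrightarrow\Omega^*_{B/R}.
$$
It is functorial in $B$ and compatible with restriction to any truncation set
containing $m$. Together these morphisms give an isomorphism
\begin{equation}\label{eq-rational}
\W_S\Omega^*_{B/R}\otimes\Q\xr{\cong}\prod_{m\in S}\Omega^*_{B/R}\otimes\Q.
\end{equation}
Indeed, its composition with the surjection
$\eqref{eq-surjection}\otimes\Q$ is the map on de Rham complexes induced by
the ghost isomorphisms for $\W_S(B)\otimes\Q$ and $\W_S(R)\otimes\Q$.

\begin{thm}[van der Kallen, Borger, Hesselholt]\label{thm-etale}
Let $A\to B$ be an \'etale morphism of $R$-algebras. Then
$\W_S(A)\to\W_S(B)$ is \'etale, and for all $m\in S$ and $q\geq0$ the natural
maps
$$
\W_S(B)\otimes_{\W_S(A),\gh_m}A\to B,\qquad
\W_S(B)\otimes_{\W_S(A)}\W_S\Omega^q_{A/R}\to\W_S\Omega^q_{B/R}
$$
are bijective.
\end{thm}

\'Etaleness is due to \cite[Theorem~2.4]{vdK} and \cite[Theorem~B]{B1}. It is
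stated in \cite[Theorem~1.25]{H} together with the isomorphisms
$\W_S(B)\otimes_{\W_S(A),F_n}\W_{S/n}(A)\cong\W_{S/n}(B)$. These give the
first bijection, as $A$ is the cokernel of
$(V_n):\bigoplus_{n>1}\W_{S/mn}(A)\to\W_{S/m}(A)$. The second is
\cite[Theorem~C]{H}, taken modulo the ideal generated by $\W_S\Omega^1_R$.

\subsection{The complex of a torus}

\subsubsection{}
Let $M$ be a free abelian group of finite rank $r$, and let $A=R[M]$, with
basis $(x^a)_{a\in M}$. For $w\in M\otimes\Q$, let $n(w)$ be the least
positive integer $n$ such that $nw\in M$. Consider the Koszul complex of free
abelian groups
$$
K_w:=\bigl(\Ext(M+\Z w),\ \lambda\mapsto w\wedge\lambda\bigr).
$$
By letting $a_1\wedge\dots\wedge a_q\in K_a$ correspond to
$x^a\,d\log x^{a_1}\cdots d\log x^{a_q}$, we identify
$$
\Omega^*_{A/R}=\bigoplus_{a\in M}R\otimes K_a.
$$
If $n(w)\mid m$ then multiplication by $m$ sends $M+\Z w$ into $M$. Its
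exterior powers form an injective morphism of complexes
$$
\mu_m:K_w\longrightarrow K_{mw},
$$
which becomes an isomorphism after inverting $m$.

\begin{proposition}\label{proposition-torus}
There is an isomorphism of complexes of $\W_S(R)$-modules
$$
\iota:\bigoplus_{w\in M\otimes\Q}I_{n(w)}\otimes K_w\xr{\cong}\W_S\Omega^*_{A/R}
$$
with the following property. For $m\in S$, the restriction of
$\gh_m\circ\iota$ to the summand $w$ is
$$
\gh_m\otimes\mu_m:I_{n(w)}\otimes K_w\longrightarrow R\otimes K_{mw}
$$
if $n(w)\mid m$, and is zero otherwise.
\end{proposition}

\begin{proof}
The case $r=0$ is trivial, so let $r\geq1$. Set $E^*=\W_S\Omega^*_{A/R}$. The
forms $\theta(a):=[x^a]^{-1}d[x^a]$ are additive in $a\in M$ and define a ring
homomorphism $\theta:\Ext M\to E^*$. They are closed, and
$F_n\theta(a)=\theta(a)$.

We call $u=V_n(\xi[x^a])$, with $\xi\in\W_{S/n}(R)$ and $a\in M$, a
\emph{monomial}. By \eqref{eq-relations} we have
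$n\,du=V_nd(\xi[x^a])=V_n(\xi[x^a]\theta(a))$, that is,
\begin{equation}\label{eq-key}
n\,du=u\,\theta(a).
\end{equation}

\emph{Step 1: The group $E^0=\W_S(A)$ is generated by the monomials
$V_n(\xi[x^{nw}])$ with $w\in M\otimes\Q$ and $n=n(w)$.}
For $s=\max S$, the kernel of $\W_S(A)\to\W_{S\setminus\{s\}}(A)$ is the image
of the additive map $V_s:A\to\W_S(A)$, so it is generated by monomials. By
induction on the size of $S$, so is $\W_S(A)$. The equality
$V_{ne}(\xi[x^{ea}])=V_n(V_e(\xi)[x^a])$ brings each monomial into the
required form.

\emph{Step 2: We have $E^*=(E^0+dE^0)\cdot\theta(\Ext M)$.}
Let $u=V_n(\xi[x^a])$ and $v=V_l(\eta[x^b])$ be monomials, and let
$g=\gcd(n,l)$. Then $u=V_g(u_0)$ and $v=V_g(v_0)$, where
$u_0=V_{n/g}(\xi[x^a])$ and $v_0=V_{l/g}(\eta[x^b])$. From
\eqref{eq-relations} we get $u\,dv=V_g(u_0\,dv_0)$ and
$v\,du=V_g(v_0\,du_0)$. Applying \eqref{eq-key} to $v_0$ and $u_0$ gives
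$$
\tfrac{l}{g}\,u\,dv=V_g(u_0v_0)\,\theta(b),\qquad
\tfrac{n}{g}\,v\,du=V_g(u_0v_0)\,\theta(a).
$$
Modulo $dE^0+E^0\theta(M)$ we have $u\,dv\equiv-v\,du$, so this class is killed
by the coprime integers $l/g$ and $n/g$, and vanishes. By Step~1 and
\eqref{eq-surjection} we conclude that $E^1=dE^0+E^0\theta(M)$. Consequently
$dE^0\cdot dE^0\subset dE^1\subset dE^0\cdot\theta(M)$. Thus
$(E^0+dE^0)\cdot\theta(\Ext M)$ is a subring containing $E^0$ and $dE^0$, and
it equals $E^*$ by \eqref{eq-surjection}.

\emph{Step 3: Construction and surjectivity of $\iota$.}
Fix $w$ and set $n=n(w)$. Choose a basis $e_1,\dots,e_r$ of $M$ such that
$w=\frac{c}{n}e_1$ with $c\in\Z$. Then $\alpha c+\beta n=1$ for some integers
$\alpha,\beta$, and $\frac{e_1}{n},e_2,\dots,e_r$ is a basis of $M+\Z w$. To
$y=V_n(\xi)\in I_n$ we attach
$$
u:=V_n(\xi[x^{nw}]),\qquad u':=\alpha\,du+\beta\,u\,\theta(e_1).
$$
By the projection formula, both depend $\W_S(R)$-linearly on $y$. Equation
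\eqref{eq-key} reads $n\,du=c\,u\,\theta(e_1)$, whence
\begin{equation}\label{eq-uprime}
c\,u'=du,\qquad n\,u'=u\,\theta(e_1).
\end{equation}
It follows that $c\,du'=0$ and
$n^2du'=n\,du\,\theta(e_1)=c\,u\,\theta(e_1)^2=0$. Therefore $du'=0$, and also
$du\,\theta(e_1)=n\,du'=0$. For $\lambda$ in the exterior algebra on
$e_2,\dots,e_r$ we define
$$
\iota(y\otimes\lambda):=u\,\theta(\lambda),\qquad
\iota\bigl(y\otimes(\tfrac{e_1}{n}\wedge\lambda)\bigr):=u'\,\theta(\lambda).
$$
This is a morphism of complexes $I_n\otimes K_w\to E^*$, since $du=c\,u'$ and
$du'=0$. By \eqref{eq-uprime} and $du\,\theta(e_1)=0$, its image contains
$u\cdot\theta(\Ext M)$ and $du\cdot\theta(\Ext M)$. Steps~1 and~2 now show that
the sum over all $w$ is surjective.

\emph{Step 4: Ghost components and injectivity.}
By \eqref{eq-ghost-V}, $\gh_m(u)$ equals $\gh_m(y)\,x^{mw}$ if $n\mid m$, and
is zero otherwise. Moreover $\gh_m(\theta(a))=m\,d\log x^a$. This gives the
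formula for $\gh_m\circ\iota$, because $n\,u'=u\,\theta(e_1)$ and
$\Omega^*_{A/R}$ is $\Z$-torsion-free.

Suppose that $\iota(z)=0$. Write the component of $z$ at $w$ as
$\sum_jy_j\otimes\lambda_j$, where $(\lambda_j)$ is a basis of $K_w$. Let
$m\in S$ be a multiple of $n(w)$. No other summand contributes to the component
of $\gh_m(\iota(z))$ in $R\otimes K_{mw}$, and $\mathrm{id}_R\otimes\mu_m$ is
injective as $R$ is flat. Hence $\gh_m(y_j)=0$. For all other $m\in S$ the map
$\gh_m$ vanishes on $I_{n(w)}$. So all ghost components of $y_j$ are zero, and
$z=0$.
\end{proof}

\begin{corollary}\label{corollary-torsion-free}
If $B$ is \'etale over $R[M]$, then $\W_S\Omega^q_{B/R}$ is $\Z$-torsion-free
for all $q$, and zero for $q>r$.
\end{corollary}

\begin{proof}
For $R[M]$ this is visible in Proposition~\ref{proposition-torus}. Both
properties survive the flat base change of Theorem~\ref{thm-etale}.
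\end{proof}

\subsection{Finiteness}

\subsubsection{}\label{section-Cech}
Let $X$ be smooth and proper over $R$. Recall that the spectra of the rings
$\W_S(B)$, for $\Spec(B)\subset X$ open, glue to the scheme $\W_S(X)$, and that
the modules $\W_S\Omega^q_{B/R}$ glue to the quasi-coherent sheaf
$\W_S\Omega^q_{X/R}$.

\'Etale coordinates near a point of $X$ can be chosen to be units: if a
coordinate $t$ vanishes at the point, replace it by $1+t$. We may therefore
fix a finite covering of $X$ by open affines, each \'etale over a torus
$\Spec(R[M])$. Their intersections have the same properties. Let $C_S$ be the
total alternating \v{C}ech complex of $\W_S\Omega^*_{X/R}$ for the
corresponding affine covering of $\W_S(X)$. It is a complex of
$\W_S(R)$-modules, bounded by Corollary~\ref{corollary-torsion-free}, and
quasi-coherence gives
$$
H^i(C_S)=H^i_{dRW}(X/\W_S(R)),\qquad H^i(C_{\{1\}})=H^i_{dR}(X/R).
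$$
For each $m\in S$ we have a morphism of complexes $\gh_m:C_S\to C_{\{1\}}$.

\begin{thm}[Borger]\label{thm-proper}
If $R$ is finitely generated over $\Z$, then so is $\W_S(R)$, and $\W_S(X)$ is
proper over $\W_S(R)$ for every proper $R$-scheme $X$.
\end{thm}

See \cite[Propositions~16.5 and~16.13]{B2}. The truncation sets considered
there consist of the divisors of one integer. Any $S$ lies in such a set $S'$,
and $\W_S(X)$ is a closed subscheme of $\W_{S'}(X)$, so the general case
follows.

\begin{corollary}\label{corollary-finite}
If $R$ is finitely generated over $\Z$, then each $H^i(C_S)$ is a finitely
generated $\W_S(R)$-module.
\end{corollary}

\begin{proof}
The sheaves $\W_S\Omega^q_{X/R}$ are coherent by \eqref{eq-surjection}, so
their cohomology is finitely generated by properness. Now filter
$\W_S\Omega^*_{X/R}$ by degree.
\end{proof}

\section{De Rham-Witt cohomology}

\subsection{Reduction to a residue field}

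\begin{thm}\label{thm-fibre}
Let $R\to k$ be a homomorphism to a field of characteristic $p>0$, and let
$m\in S$ be prime to $p$. Regard $k$ as a $\W_S(R)$-algebra via $\gh_m$. If $B$
is \'etale over $A=R[M]$, then $\gh_m$ induces a quasi-isomorphism
\begin{equation}\label{eq-fibre}
\W_S\Omega^*_{B/R}\Lotimes_{\W_S(R)}k\longrightarrow\Omega^*_{B/R}\otimes_Rk.
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1: The case $B=A$.}
By Proposition~\ref{proposition-torus}, the source is the direct sum over all
$w$ of the complexes
$$
\bigl(I_n\Lotimes_{\W_S(R)}k\bigr)\otimes_k(k\otimes K_w),\qquad n=n(w).
$$

Suppose that $p\mid n$. As $w$ generates the group $(M+\Z w)/M$ of order $n$,
it is not divisible by $p$ in $M+\Z w$. Thus $k\otimes K_w$ is the Koszul
complex of a non-zero vector, and is acyclic.

Suppose that $p\nmid n$. Since $V_n(1)V_n(\xi)=nV_n(\xi)$, the ideal
$I_n[\frac1n]$ of $\W_S(R)[\frac1n]$ is generated by the idempotent
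$\frac1nV_n(1)$. By \eqref{eq-ghost-V}, its image in $k$ is $1$ if $n\mid m$
and $0$ otherwise. Accordingly, $I_n\Lotimes_{\W_S(R)}k$ is isomorphic to $k$
via $\gh_m$ in the first case, and vanishes in the second.

Hence only the $w\in\frac1mM$ contribute, and \eqref{eq-fibre} becomes
$$
\bigoplus_{w\in\frac1mM}k\otimes K_w\xr{\ \mathrm{id}\otimes\mu_m\ }
\bigoplus_{w\in\frac1mM}k\otimes K_{mw}=\Omega^*_{A/R}\otimes_Rk.
$$
This is an isomorphism, because $m$ is invertible in $k$.

\emph{Step 2: The general case.}
Let $\bar R,\bar A,\bar B$ denote the reductions modulo $p$ of the rings
$\W_S(R),\W_S(A),\W_S(B)$, and choose a free resolution $P\to k$ over $\bar R$.
Multiplication by $p$ is injective on $\W_S(R)$ and, by
Corollary~\ref{corollary-torsion-free}, on $\W_S\Omega^*_{B/R}$. So
$\W_S\Omega^*_{B/R}\Lotimes_{\W_S(R)}\bar R=\W_S\Omega^*_{B/R}/p$, and
\eqref{eq-fibre} is represented by
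$$
(\W_S\Omega^*_{B/R}/p)\otimes_{\bar R}P\longrightarrow\Omega^*_{B/R}\otimes_Rk.
$$
Let $D_B$ be the cone of this morphism. Its terms are $\bar B$-modules, with
$\bar B$ acting on the target via $\gh_m$, and
$D_B^j=\bar B\otimes_{\bar A}D_A^j$ by Theorem~\ref{thm-etale}. By the Leibniz
rule, the differential of $D_B$ commutes with multiplication by $b^p$ for all
$b\in\bar B$. In particular, $D_A$ is a complex of $\bar A$-modules if we let
$\bar A$ act through its Frobenius $\mathrm{Fr}$, and
\begin{equation}\label{eq-Frobenius}
\bar B\otimes_{\bar A,\mathrm{Fr}}D_A\longrightarrow D_B,\qquad
b\otimes z\mapsto b^pz,
\end{equation}
is a morphism of complexes. Since $\bar A\to\bar B$ is an \'etale map of
$\F_p$-algebras, the relative Frobenius
$\bar B\otimes_{\bar A,\mathrm{Fr}}\bar A\to\bar B$, $b\otimes a\mapsto b^pa$,
is bijective \cite[Tag~0EBS]{St}. Tensoring it with $D_A^j$ shows that
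\eqref{eq-Frobenius} is an isomorphism. Now $D_A$ is acyclic by Step~1 and
$\bar B$ is flat over $\bar A$, so $D_B$ is acyclic.
\end{proof}

\begin{corollary}\label{corollary-fibre}
Let $k$ and $m$ be as in Theorem~\ref{thm-fibre}. Let $X$ be smooth and proper
over $R$, with $H^*_{dR}(X/R)$ flat. Then $\gh_m$ induces isomorphisms
$$
H^i\bigl(C_S\Lotimes_{\W_S(R)}k\bigr)\xr{\cong}H^i_{dR}(X/R)\otimes_Rk.
$$
\end{corollary}

\begin{proof}
Theorem~\ref{thm-fibre} applies to each of the finitely many intersections of
the covering chosen in \ref{section-Cech}. Hence
$C_S\Lotimes_{\W_S(R)}k\to C_{\{1\}}\otimes_Rk$ is a quasi-isomorphism. The
bounded complex $C_{\{1\}}$ has flat terms and flat cohomology, so its
cohomology commutes with $-\otimes_Rk$.
\end{proof}

\subsection{Projectivity}

\begin{thm}\label{thm-main}
Let $R$ be a flat and finitely generated $\Z$-algebra. Let $X$ be smooth and
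proper over $R$, with $H^*_{dR}(X/R)$ flat over $R$. Let $T\subset S$ be finite
truncation sets. The following hold for all $i$.
\begin{itemize}
\item[(i)] The $\W_S(R)$-module $H^i_{dRW}(X/\W_S(R))$ is finitely generated
and projective.
\item[(ii)] Restriction induces an isomorphism
\begin{equation}\label{eq-base-change}
H^i_{dRW}(X/\W_S(R))\otimes_{\W_S(R)}\W_T(R)\longrightarrow H^i_{dRW}(X/\W_T(R)).
\end{equation}
\end{itemize}
\end{thm}

We know the cohomology of $C_S$ over the residue fields and over $\Q$. The
next lemma says that this is enough.

\begin{lemma}\label{lemma-ranks}
Let $O$ be a $\Z$-torsion-free noetherian local ring with residue field $k$.
Let $C$ be a bounded complex of $O$-modules with finitely generated cohomology,
and set $b_i=\dim_kH^i(C\Lotimes_Ok)$. Suppose that $H^i(C)\otimes\Q$ is a
projective $O\otimes\Q$-module of constant rank $b_i$ for all $i$. Then each
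$H^i(C)$ is free, and $H^i(C)\otimes_Ok\to H^i(C\Lotimes_Ok)$ is bijective.
\end{lemma}

\begin{proof}
Replace $C$ by a minimal free resolution, that is, by a quasi-isomorphic
complex of finite free modules which is bounded above and whose differentials
$\partial^i:C^i\to C^{i+1}$ vanish over $k$. (It is obtained from any
resolution by finite free modules by splitting off summands $O\xr{1}O$,
starting at the top.) Then $C^i$ has rank $b_i$. It suffices to show that all
$\partial^i$ vanish, and this is true for large $i$. If $\partial^i=0$, then
$C^i\otimes\Q\to H^i(C)\otimes\Q$ is a surjection between projective modules
of rank $b_i$, hence bijective. Therefore $\partial^{i-1}\otimes\Q=0$, and
$\partial^{i-1}=0$ because $C^i$ is $\Z$-torsion-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Since $\W_S$ commutes with finite products, we may assume that $\Spec(R)$ is
connected. The finitely generated flat $R$-module $H^i_{dR}(X/R)$ is then
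projective of some constant rank $b_i$.

For (i). The ring $\W_S(R)$ is noetherian and $\Z$-torsion-free, and $H^i(C_S)$
is finitely generated (Corollary~\ref{corollary-finite}). By
\eqref{eq-rational},
$$
H^i(C_S)\otimes\Q\cong\prod_{m\in S}H^i_{dR}(X/R)\otimes\Q
$$
is projective of constant rank $b_i$ over
$\W_S(R)\otimes\Q=\prod_{m\in S}R\otimes\Q$. Let $(k,m)$ be a pair as in
Lemma~\ref{lemma-points}, and let $\mathfrak m\subset\W_S(R)$ be the maximal
ideal that it defines. By Corollary~\ref{corollary-fibre}, the dimension of
$H^i(C_S\Lotimes_{\W_S(R)}k)$ is $b_i$ as well. So Lemma~\ref{lemma-ranks}
applies to the localization of $C_S$ at $\mathfrak m$. It shows that
$H^i(C_S)_{\mathfrak m}$ is free, and that $\gh_m$ induces an isomorphism
\begin{equation}\label{eq-fibre-cohomology}
H^i_{dRW}(X/\W_S(R))\otimes_{\W_S(R)}k\xr{\cong}H^i_{dR}(X/R)\otimes_Rk.
\end{equation}
Every maximal ideal arises from such a pair, so $H^i(C_S)$ is projective.

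For (ii). By (i), both sides of \eqref{eq-base-change} are finitely generated
projective $\W_T(R)$-modules. It is thus enough to prove bijectivity modulo
each maximal ideal of $\W_T(R)$. Such an ideal is given by a pair $(k,m)$ with
$m\in T$. The map $\gh_m$ is compatible with restriction from $S$ to $T$.
Hence the isomorphisms \eqref{eq-fibre-cohomology} for $S$ and for $T$ identify
the reduction of \eqref{eq-base-change} with the identity of
$H^i_{dR}(X/R)\otimes_Rk$.
\end{proof}

\end{document}
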